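\documentclass[a4paper,leqno,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inn}{inn}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rd}{\bar{d}}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
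\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the fixed subgroups of automorphisms of Demushkin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Demushkin pro-$p$ group of rank $d \geq 3$. We prove that the subgroup fixed by a nontrivial automorphism of $G$ of order dividing $p^{\infty}$ is finitely generated, has rank at most $d-1$, and is inert. All three assertions follow from one inequality for the automorphisms in an outer class, a pro-$p$ counterpart of the bound of Jiang, Wang and Zhang for surfaces. We deduce the inertia conjecture of Dicks and Ventura for Demushkin groups: the subgroup fixed by any set of endomorphisms of $G$ is inert as soon as it is finitely generated. We also show that $G$ is residually torsion-free nilpotent.
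\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{1}

This paper is about the subgroups of a Demushkin group that are fixed by automorphisms, especially by automorphisms of infinite order. Recall that a finitely generated pro-$p$ group $G$ is a \emph{Demushkin group} if $H^{2}(G,\Fp)$ is one-dimensional and the cup product
\[
H^{1}(G,\Fp) \times H^{1}(G,\Fp) \to H^{2}(G,\Fp)
\]
is nondegenerate. Examples are the pro-$p$ completions of closed surface groups of positive genus, and the maximal pro-$p$ Galois groups of $p$-adic fields containing the $p$-th roots of unity. We write $d(G)$ for the rank of $G$, that is, its minimal number of generators. For a set $S$ of endomorphisms of $G$, we put
\[
\Fix(S) \coloneqq \{ g \in G \mid \varphi(g)=g \text{ for all } \varphi \in S \}.
\]
Following Dicks and Ventura \cite{DV}, we call a subgroup $H$ \emph{inert} if $d(H \cap K) \leq d(K)$ for every finitely generated subgroup $K$. An inert subgroup has rank at most $d(G)$.

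For discrete groups, fixed subgroups are well understood in the two classical cases. Bestvina and Handel \cite{BH} proved Scott's conjecture that an automorphism of a free group of rank $n$ fixes a subgroup of rank at most $n$. Dicks and Ventura \cite{DV} showed that this subgroup is inert, and their \emph{inertia conjecture} predicts the same for arbitrary sets of endomorphisms. For surface groups, the bound on the rank is due to Jiang, Wang and Zhang \cite{JWZ}, and inertia for automorphisms to Wu and Zhang \cite{WZ}. The general case is now known:

\begin{theorem}[Antol\'in and Jaikin-Zapirain \cite{AJ}]\label{thm:AJ}
In a finitely generated free group, or in the fundamental group of a closed hyperbolic surface, the subgroup fixed by any set of endomorphisms is inert.
\end{theorem}

The literal pro-$p$ version of Theorem \ref{thm:AJ} is false. Herfort and Ribes \cite{HR2} showed that a nontrivial automorphism of order prime to $p$ of a nonabelian free pro-$p$ group has an infinitely generated fixed subgroup, and the same happens for Demushkin groups of rank at least three (Lemma \ref{lmm:coprime}). We say that an automorphism is a \emph{$p$-automorphism} if it topologically generates a pro-$p$ group; its order is then a finite power of $p$ or $p^{\infty}$. Every automorphism has a positive power that is a $p$-automorphism.

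Herfort, Ribes and Zalesskii \cite{HRZ} conjectured that Scott's bound holds for automorphisms of $p$-power order of free pro-$p$ groups, and Scheiderer \cite{Sc2} proved this for automorphisms of finite order. For Demushkin groups, Howson's theorem is due to Shusterman and Zalesskii \cite{SZ}, and the Hanna Neumann inequality to Jaikin-Zapirain and Shusterman \cite{JS}. The work closest to ours is that of Souza, who took up the inertia conjecture for Demushkin groups and proved it for retractions:

\begin{theorem}[Souza \cite{So}]\label{thm:Souza}
Every retract of a Demushkin group is inert.
\end{theorem}

In the discrete setting, the case of retractions suffices, because the case of automorphisms is supplied by train tracks and by the Nielsen--Thurston classification. Neither is available for pro-$p$ groups. One is left with the following question, which is the Demushkin version of the conjecture in \cite{HRZ}:

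\begin{center}
\emph{Is the fixed subgroup of a $p$-automorphism of a Demushkin group finitely generated,\\ and if so, is it inert?}
\end{center}

We answer both parts affirmatively. Demushkin groups of rank at most two are metacyclic and present no difficulty, so we assume $d(G) \geq 3$. We regard an element $\Theta$ of $\Out(G)$ as a set of automorphisms. The group $G$ acts on this set by $g \cdot \varphi=\inn(g)\,\varphi\,\inn(g)^{-1}$. For a finitely generated subgroup $K$ of $G$, the Euler characteristic $\chi(K)$ is $2-d(K)$ if $K$ is open, and $1-d(K)$ otherwise.

\begin{mainthm}[cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be a Demushkin pro-$p$ group with $d(G) \geq 3$, and let $\Theta \in \Out(G)$ be the class of a $p$-automorphism that is not inner. Then
\[
\sum_{\varphi \in K \backslash \Theta} \max\{ d(K \cap \Fix(\varphi))-1,\,0 \} \leq -\chi(K)
\]
for every finitely generated subgroup $K \neq 1$ of $G$. Consequently, the fixed subgroup of every nontrivial $p$-automorphism of $G$ is an inert free pro-$p$ group of rank at most $d(G)-1$.
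\end{mainthm}

For $K=G$, the inequality bounds the total reduced rank of all the fixed subgroups in an outer class by $d(G)-2$. The corresponding bound for a homeomorphism of a surface follows from \cite{JWZ}. Our second result says that infinite generation is the only way in which Theorem \ref{thm:AJ} can fail for Demushkin groups.

\begin{mainthm}\label{thm:B}
Let $G$ be a Demushkin pro-$p$ group with $d(G) \geq 3$, and let $S$ be any set of endomorphisms of $G$.
\begin{enumerate}
\item If all the eigenvalues of each $\varphi \in S$ on $H^{1}(G,\Fp)$ lie in $\{0,1\}$, then $\Fix(S)$ is inert.
\item In general, there are an inert subgroup $J$ of $G$ and a finite subgroup $\Delta \subset \Aut(J)$ of order prime to $p$ such that $\Fix(S)=J^{\Delta}$.
\item The subgroup $\Fix(S)$ is inert if and only if it is finitely generated.
\end{enumerate}
\end{mainthm}

\begin{remark}\label{rmk:main}
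\begin{enumerate}
\item The bound $d(G)-1$ is attained for every $G$. By the classification of Demushkin groups \cite{La}, the group $G$ has generators $x_{1},\dots,x_{d}$ and one relator of the form $u(x_{1},\dots,x_{d-1})\,x_{d-1}^{-1}x_{d}^{-1}x_{d-1}x_{d}$. The substitution $x_{d} \mapsto x_{d-1}x_{d}$ defines a $p$-automorphism that fixes $x_{1},\dots,x_{d-1}$.
\item There is no restriction on $p$ or on the torsion of $G^{\mathrm{ab}}$. In particular, the pro-$2$ Demushkin groups of odd rank are included.
\item For a homeomorphism of a surface, a nonabelian fixed subgroup is carried by a subsurface. We do not prove a pro-$p$ version of this finer statement.
\end{enumerate}
\end{remark}

\begin{example}
(1) Let $k$ be a finite extension of $\Qp$ containing the $p$-th roots of unity, and let $k(p)$ be its maximal pro-$p$ extension. Then $\Gal(k(p)/k)$ is a Demushkin group of rank $[k:\Qp]+2$. Suppose that $\Gal(k(p)/L)$ is the fixed subgroup of a nontrivial $p$-automorphism, which need not come from a field automorphism. Then $L/k$ is infinite, and Theorem \ref{thm:A} and Kummer theory give $\dim_{\Fp} L^{\times}/L^{\times p} \leq [k:\Qp]+1$.

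(2) Let $C$ be a smooth proper curve of genus $g \geq 2$ over a field of characteristic zero. Theorem \ref{thm:A} applies to every nontrivial element in the image of the pro-$p$ outer Galois representation of $C$ that acts unipotently on the $p$-torsion of the Jacobian. Up to conjugation by inner automorphisms, at most $2g-2$ lifts of such an element have a nonabelian fixed subgroup.
\end{example}

The proof of Theorem \ref{thm:A} is linear algebra over skew fields. Suppose that $\varphi$ fixes too many independent elements $b$. Then their differentials $b-1$ satisfy a linear relation over the skew field of fractions of $\Fp[[Q]]$, for suitable $p$-adic analytic quotients $Q$ of $G$. The relation can be chosen with $\varphi$-invariant coefficients. We show that, when $\varphi$ is close to the identity, an invariant element of this skew field is supported on the fixed points of $\varphi$ in $Q$ (Proposition \ref{prp:support}). The relation therefore descends to an arbitrarily small open subgroup containing $\Fix(\varphi)$. There the elements $b$ are part of a minimal generating set, and no such relation exists. The passage from linear independence to inertia follows the method of \cite{AJ} and \cite{So}. Derivations were already used to bound fixed subgroups of free groups by Bergman \cite{Be}.

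This argument needs enough $\varphi$-invariant analytic quotients with unique roots. The lower central quotients of $G$ have torsion in general, so they do not serve directly. We prove that $G$ is nevertheless residually torsion-free nilpotent (Proposition \ref{prp:unipotent}).

Section \ref{2} collects the background, gives a homological criterion for inequalities like the one in Theorem \ref{thm:A}, and states the main result in the form that we prove. Section \ref{3} constructs the analytic quotients and studies their skew fields. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{4}. The appendix treats automorphisms of order $p$.

\section*{Notational conventions}

\subsection*{Pro-$p$ Groups}
We fix a prime $p$, and put $\bp=p$ if $p$ is odd and $\bp=4$ if $p=2$. Subgroups are closed, homomorphisms are continuous, and generation is topological. A \emph{free} group is a free pro-$p$ group, possibly trivial or of infinite rank, and its bases converge to $1$. For a pro-$p$ group $G$, we write
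\begin{itemize}
\item $\Fr(G)$ for the Frattini subgroup $G^{p}[G,G]$,
\item $d(G)$ for $\dim H^{1}(G,\Fp)$, and $\rd(G)$ for $\max\{d(G)-1,0\}$,
\item $\Aut_{\bp}(G)$ for the group of automorphisms that act trivially on $G/G^{\bp}[G,G]$,
\item $G_{x}$ for the stabilizer of a point $x$ of a $G$-set.
\end{itemize}
If $G$ is finitely generated, the kernel of $\Aut(G) \to \GL(G/\Fr(G))$ is an open pro-$p$ subgroup \cite[Chapter 5]{DDMS}. Thus the $p$-automorphisms are the automorphisms that are unipotent on $G/\Fr(G)$, and this condition depends only on the outer class. We often use that
\begin{equation}\label{eq:limit}
H^{1}\Bigl(\bigcap_{\lambda} G_{\lambda},\Fp\Bigr)=\varinjlim_{\lambda} H^{1}(G_{\lambda},\Fp)
\end{equation}
for a downward directed family of subgroups $G_{\lambda}$.

\subsection*{Modules}
Modules are left modules unless we say otherwise. We write $\Lambda(G) \coloneqq \Fp[[G]]$. For a nonempty profinite $G$-set $X$, we write $I(X)$ for the kernel of the augmentation $\Fp[[X]] \to \Fp$. In particular, $I(G)$ is the augmentation ideal, and $I(G)/I(G)^{2} \cong G/\Fr(G)$. A profinite $\Lambda(G)$-module $N$ is free if and only if $H_{1}(G,N)=0$, and a free module remains free over every subgroup. We refer to \cite{Br} and \cite{RZ} for profinite modules and their homology.

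\section{Preliminaries}\label{2}

\subsection{Groups of hyperbolic type}\label{2.1}

The proper retracts of a Demushkin group are free, so the proof of Theorem \ref{thm:B} requires us to treat free groups as well.

\begin{definition}
A pro-$p$ group $G$ is \emph{of hyperbolic type} if it is a Demushkin group with $d(G) \geq 3$, or a free group with $2 \leq d(G)<\infty$.
\end{definition}

We recall some standard facts \cite[I, \S4]{Se2}. Let $G$ be of hyperbolic type. An open subgroup $U$ is again Demushkin or free, according as $G$ is, and $\chi(U)=[G:U]\chi(G)$. In particular, $d(U)$ increases strictly with the index. Every subgroup of infinite index is free. If $G$ is Demushkin, then it is a Poincar\'e duality group of dimension two, so that
\begin{equation}\label{eq:PD}
H^{2}(G,\Lambda(G)) \cong \Fp \quad \text{and} \quad H^{i}(G,\Lambda(G))=0 \quad (i \neq 2).
\end{equation}

Let $x_{1},\dots,x_{d}$ be a minimal generating set of $G$. Sending the standard basis to the elements $x_{j}-1$ identifies the augmentation ideal of $\Zp[[G]]$ with
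\begin{equation}\label{eq:Fox}
\Zp[[G]]^{d}/\Zp[[G]]\,r, \qquad r=(r_{1},\dots,r_{d}).
\end{equation}
Here $r=0$ if $G$ is free. If $G$ is Demushkin, then $r$ is the vector of Fox derivatives of a defining relator, and it spans a free module. In the latter case, $H^{2}(G,\Lambda(G))$ is the quotient of $\Lambda(G)$ by the right ideal that the $r_{j}$ generate. Hence \eqref{eq:PD} gives
\begin{equation}\label{eq:generate}
r_{1}\Lambda(G)+\dots+r_{d}\Lambda(G)=I(G) \qquad (\text{$G$ Demushkin}).
\end{equation}
In particular, the images of $r_{1},\dots,r_{d}$ form a basis of $I(G)/I(G)^{2}$.

\subsection{Congruence groups}\label{2.2}

By a \emph{congruence group} we mean a group of the form
\[
P=\Ker\bigl(\GL_{N}(\Zp) \to \GL_{N}(\mathbb{Z}/\bp)\bigr).
\]
A finite product of congruence groups embeds in a congruence group. For $m \geq 0$, let $P_{m} \subset P$ be the kernel of reduction modulo $\bp p^{m}$. Then $P_{0}=P$, $P_{1}=\Fr(P)$, and
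\begin{equation}\label{eq:commutator}
[P_{k},P_{m}] \subset P_{k+m+1}.
\end{equation}
The logarithm is an isometry from $P$ onto $\bp M_{N}(\Zp)$. Therefore $P$ is torsion-free, every element of $P_{m}$ is a $p^{m}$-th power, and
\begin{equation}\label{eq:power}
x \equiv y \bmod P_{m} \iff x^{p^{k}} \equiv y^{p^{k}} \bmod P_{m+k} \qquad (x,y \in P).
\end{equation}

The group $P$ is uniform, so the graded ring of $\Lambda(P)$ for the $I(P)$-adic filtration is a polynomial ring \cite[Theorems 5.2 and 7.24]{DDMS}. Hence $\Lambda(P)$ is a domain, and the filtration defines a valuation $\nu$ on it. Since $y^{p^{m}}-1=(y-1)^{p^{m}}$ in $\Lambda(P)$, we have
\begin{equation}\label{eq:valuation}
\nu(x-1)=p^{m} \qquad (x \in P_{m} \setminus P_{m+1}).
\end{equation}

For a subgroup $Q$ of $P$, the domain $\Lambda(Q)$ is Noetherian \cite[V.2.2.4]{Laz}. It therefore has a skew field of fractions $\D(Q) \subset \D(P)$, which is flat over $\Lambda(Q)$ and to which $\nu$ extends. If $Q'$ is open in $Q$, then
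\begin{equation}\label{eq:cosets}
\D(Q)=\bigoplus_{t \in Q' \backslash Q} \D(Q')\,t=\D(Q') \otimes_{\Lambda(Q')} \Lambda(Q).
\end{equation}
Indeed, clearing denominators shows that the sum is direct. If $Q'$ is normal, the sum is a domain of finite dimension over $\D(Q')$, hence a skew field, hence all of $\D(Q)$. In general, the sum contains the one formed with the normal core of $Q'$.

\begin{definition}
A normal subgroup $M$ of a pro-$p$ group $G$ is \emph{admissible} if $M$ is free and $G/M$ embeds in a congruence group.
\end{definition}

If $G$ is of hyperbolic type, then the kernel of any nontrivial homomorphism to a congruence group has infinite index, and so is admissible.

\begin{lemma}\label{lmm:independent}
Let $U$ be of hyperbolic type, and let $M \subset \Fr(U)$ be an admissible subgroup of $U$. Let $B \subset U$ be a set of fewer than $d(U)$ elements that are linearly independent in $U/\Fr(U)$. Then the elements $1 \otimes (b-1)$, for $b \in B$, are linearly independent in $\D(U/M) \otimes_{\Lambda(U)} I(U)$.
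\end{lemma}

\begin{proof}
Extend $B$ to a minimal generating set $x_{1},\dots,x_{d}$ with $x_{d} \notin B$. By \eqref{eq:Fox}, a nontrivial relation gives a nonzero $\D(U/M)$-multiple of $r$ whose last coordinate vanishes. Then $U$ is Demushkin, and $r_{d}$ maps to zero in $\Lambda(U/M)$. Since $M \subset \Fr(U)$, it follows that $r_{d}$ maps to zero in $I(U)/I(U)^{2}$. This contradicts \eqref{eq:generate}.
\end{proof}

\subsection{A homological criterion}\label{2.3}

Let $G$ be a finitely generated free group or a Demushkin group of hyperbolic type. Let $H_{1},\dots,H_{s}$ be free subgroups of $G$, where $s \geq 1$, and put $X \coloneqq \bigsqcup_{i} G/H_{i}$. Let $E$ be the kernel of the map $\bigoplus_{i=1}^{s} \Lambda(G)e_{i} \to \Fp$ that sends every $e_{i}$ to $1$. For each $i$, we have
\begin{equation}\label{eq:E}
E=I(G)e_{i} \oplus \bigoplus_{j \neq i} \Lambda(G)(e_{j}-e_{i}).
\end{equation}
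Choose a basis $B_{i}$ of each $H_{i}$. Since $I(H_{i})$ is free on the elements $b-1$ for $b \in B_{i}$, there is an exact sequence
\[
0 \to \bigoplus_{i} \prod_{b \in B_{i}} \Lambda(G) \to E \to I(X) \to 0,
\]
in which the generator indexed by $(i,b)$ goes to $(b-1)e_{i}$. If $M$ is an admissible subgroup of $G$, then $H_{1}(M,E)=H_{2}(M,\Fp)=0$ by \eqref{eq:E}. Therefore
\begin{equation}\label{eq:kernel}
H_{1}(M,I(X)) \cong \Ker\Bigl( \bigoplus_{i} \prod_{b \in B_{i}} \Lambda(G/M) \to \Lambda(G/M) \otimes_{\Lambda(G)} E \Bigr).
\end{equation}

The next proposition is a variant of the implication from $L^{2}$-independence to inertia in \cite{AJ} and \cite{So}.

\begin{proposition}\label{prp:criterion}
With this notation, suppose that $H_{1}(M,I(X))=0$ for some admissible subgroup $M$ of $G$. Then
\[
\sum_{x \in K \backslash X} \rd(K_{x}) \leq -\chi(K)
\]
for every finitely generated subgroup $K \neq 1$ of $G$.
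\end{proposition}

\begin{proof}
Since $-\chi(K) \geq 0$, it suffices to prove that $\sum_{j=1}^{t}(d(K_{x_{j}})-1) \leq -\chi(K)$ whenever $t \geq 1$ and $x_{1},\dots,x_{t}$ lie in distinct $K$-orbits. Let $Y$ be the union of these orbits, and put $M' \coloneqq M \cap K$. This is an admissible subgroup of $K$.

The module $I(X)$ is free over $\Lambda(M)$, hence over $\Lambda(M')$. As the group $M'$ is free, both outer terms of the exact sequence
\[
H_{2}(M',I(X)/I(Y)) \to H_{1}(M',I(Y)) \to H_{1}(M',I(X))
\]
vanish. Thus $H_{1}(M',I(Y))=0$. We apply \eqref{eq:kernel} and \eqref{eq:E} to $K$, $Y$ and $M'$, and extend scalars to $\D \coloneqq \D(K/M')$. This gives
\[
\sum_{j=1}^{t} d(K_{x_{j}}) \leq \dim_{\D}\bigl(\D \otimes_{\Lambda(K)} I(K)\bigr)+t-1.
\]
If $K$ is free, the dimension on the right is $d(K)$. If $K$ is Demushkin, then $K \neq M'$, so the vector $r$ of $K$ has nonzero image in $\D^{d(K)}$ by \eqref{eq:generate}, and the dimension is $d(K)-1$. In both cases it equals $1-\chi(K)$.
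\end{proof}

\subsection{Main result}\label{2.4}

We prove the inequality of Theorem \ref{thm:A} in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be of hyperbolic type, and let $\Theta \in \Out(G)$ be the class of a $p$-automorphism. If $G$ is Demushkin, assume that $\Theta \neq 1$. Then
\begin{equation}\label{eq:main}
\sum_{\varphi \in K \backslash \Theta} \rd(K \cap \Fix(\varphi)) \leq -\chi(K)
\end{equation}
for every finitely generated subgroup $K \neq 1$ of $G$.
\end{theorem}

The center of $G$ is trivial (Corollary \ref{cor:roots}), so $\Fix(\varphi)$ is the stabilizer of $\varphi \in \Theta$. Thus \eqref{eq:main} has the shape of the inequality in Proposition \ref{prp:criterion}. The proof is completed in Section \ref{4.2}.

\section{Analytic quotients and their skew fields}\label{3}

\subsection{Unipotent representations}\label{3.1}

By a \emph{unipotent representation} of a pro-$p$ group, we mean a homomorphism to a group of upper unitriangular matrices over $\Qp$.

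\begin{proposition}\label{prp:unipotent}
Let $G$ be of hyperbolic type. Then the unipotent representations of $G$ separate its elements. In particular, $G$ is residually torsion-free nilpotent.
\end{proposition}

This is classical for free groups and for the pro-$p$ completions of orientable surface groups. The first step of the proof is the usual computation of the kernel of the biduality map, as in Jannsen \cite{Ja}.

\begin{proof}
Let $\mathcal{M}$ be the set of kernels of those unipotent representations whose image has dimension at least two. Since $G$ surjects onto $\Zp^{2}$, this set is nonempty and downward directed. Its intersection $W$ is the common kernel of all unipotent representations. We show that $W \subset [M,M]$ for every $M \in \mathcal{M}$. By \eqref{eq:limit}, this gives $H^{1}(W,\Fp)=0$, and hence $W=1$.

Fix $M \in \mathcal{M}$. Put $Q \coloneqq G/M$, $A \coloneqq \Zp[[Q]]$ and $Y \coloneqq A^{d}/Ar$, with $d$ and $r$ as in \eqref{eq:Fox}. Thus $Y$ is the module of $M$-coinvariants of the augmentation ideal of $\Zp[[G]]$. Write $\partial g \in Y$ for the class of $g-1$. Then $\partial$ is a continuous $1$-cocycle on $G$, and it induces an injection $M/[M,M]=H_{1}(M,\Zp) \to Y$.

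\medskip
\noindent\textbf{Claim.} For every nonzero $y \in Y$, there is an $A$-linear map $f \colon Y \to A$ with $f(y) \neq 0$.
\medskip

This is clear if $G$ is free, so let $G$ be Demushkin. Let $\mathfrak{a}$ be the right ideal $\sum_{j} r_{j}A$, and let $T$ be the right module $A/\mathfrak{a}$. By \eqref{eq:generate}, we have $T/pT \cong \Fp$, so $T$ is a cyclic $\Zp$-module.

We first check that $\Ext^{1}_{A}(T,A)=0$. The group $Q$ is a torsion-free compact $p$-adic Lie group. Hence $A$ is Noetherian and $Q$ is a Poincar\'e duality group of dimension $\dim Q$ (\cite[V.2.2.4 and V.2.5.8]{Laz} and \cite{Se1}). So $\Ext^{i}_{A}(\Zp,A)$ is isomorphic to $\Zp$ for $i=\dim Q$, and is zero otherwise. As $\dim Q \geq 2$, it follows that $\Ext^{i}_{A}(\Fp,A)=0$ for $i \leq 2$. If $T$ is finite, we conclude by induction on its length. If $T$ is infinite, the exact sequence $0 \to T \to T \to \Fp \to 0$ shows that $p$ acts surjectively on the finitely generated module $\Ext^{1}_{A}(T,A)$, and we conclude by Nakayama's lemma.

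The linear maps $Y \to A$ are given by the column vectors $v \in A^{d}$ with $rv=0$. Suppose that all of them kill the class of a row vector $b \in A^{d}$. Then $rv \mapsto bv$ is a well-defined homomorphism of right modules $\mathfrak{a} \to A$. Since $\Ext^{1}_{A}(T,A)=0$, it is left multiplication by some $a \in A$. Thus $b=ar$, and the class of $b$ is zero. This proves the claim.

\medskip

Now let $w \in M \setminus [M,M]$, and choose $f$ with $f(\partial w) \neq 0$. We may regard $f(\partial w) \in A$ as a nonzero $\Zp$-valued measure on $Q$. The matrix coefficients of the unipotent representations of $Q$ form a $\Qp$-algebra that contains the constants and separates points. By the $p$-adic Stone--Weierstrass theorem \cite{Ka}, this algebra is dense in $C(Q,\Qp)$. Hence there are a unipotent representation $(\pi,V)$ of $Q$ and a vector $v \in V$ with $f(\partial w)v \neq 0$. Then
\[
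g \mapsto \begin{pmatrix} \pi(g) & f(\partial g)v \\ 0 & 1 \end{pmatrix}
\]
is a unipotent representation of $G$ that does not kill $w$. So $w \notin W$, as required.
\end{proof}

\begin{corollary}\label{cor:roots}
Let $G$ be of hyperbolic type.
\begin{enumerate}
\item If $g,h \in G$ satisfy $g^{n}=h^{n}$ for some $n \geq 1$, then $g=h$.
\item The fixed subgroup of a nontrivial automorphism has infinite index, and hence is free.
\item The centralizer of a nontrivial element is procyclic. In particular, $G$ has trivial center.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (1) holds for unitriangular matrices over $\Qp$, hence in $G$. If $\Fix(\varphi)$ is open, then every $g \in G$ satisfies $\varphi(g)^{n}=g^{n}$ for some $n \geq 1$, and (2) follows.

Let $Z$ be the centralizer of $g \neq 1$, and let $z \in Z$. The abelian group generated by $g$ and $z$ is not open, so it is free, and hence procyclic. Thus a positive power of $z$ lies in $\langle g \rangle$ and is central in $Z$. By (1), so is $z$. Therefore $Z$ is abelian, and it is procyclic for the same reason.
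\end{proof}

\begin{corollary}\label{cor:congruence}
Let $G$ be of hyperbolic type, and let $\alpha \in \Aut_{\bp}(G)$. Let $\Gamma \coloneqq G \rtimes \langle \gamma \rangle$, where $\langle \gamma \rangle \cong \Zp$ and $\gamma$ acts by $\alpha$. For every compact subset $Z \subset \Gamma \setminus \{1\}$, there is a homomorphism from $\Gamma$ to a congruence group whose kernel does not meet $Z$.
\end{corollary}

\begin{proof}
Let $\mathfrak{i}$ be the augmentation ideal of $\Zp[[G]]$. For $c \geq 1$, the group $\Gamma$ acts on the finite-dimensional space $V_{c} \coloneqq (\Zp[[G]]/\mathfrak{i}^{c}) \otimes \Qp$, with $G$ acting by left multiplication and $\gamma$ by $\alpha$. Let $L_{c} \subset V_{c}$ be the lattice spanned by the images of $\bp^{-n}\mathfrak{i}^{n}$ for $0 \leq n<c$.

Since $\mathfrak{i}/\mathfrak{i}^{2} \cong G^{\mathrm{ab}}$, we have $(\alpha-1)\mathfrak{i} \subset \bp\mathfrak{i}+\mathfrak{i}^{2}$. Hence
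\[
(\alpha-1)\mathfrak{i}^{n} \subset \bp\mathfrak{i}^{n}+\mathfrak{i}^{n+1} \quad \text{and} \quad (g-1)\mathfrak{i}^{n} \subset \mathfrak{i}^{n+1}
\]
for all $n \geq 0$ and $g \in G$. So $\Gamma$ preserves $L_{c}$ and acts trivially on $L_{c}/\bp L_{c}$. In other words, it acts through a congruence group.

A unipotent representation of $G$ of dimension $c$ factors through the algebra $V_{c}$. By Proposition \ref{prp:unipotent}, every nontrivial element of $G$ therefore acts nontrivially on some $V_{c}$. The elements outside $G$ are detected by $\Gamma/G \cong 1+\bp\Zp$. Thus the kernels of the homomorphisms from $\Gamma$ to congruence groups have trivial intersection. They form a downward directed family, so one of them misses $Z$.
\end{proof}

\subsection{Supports of intertwining elements}\label{3.2}

The following proposition is the main step of the proof. It says that an element of the skew field intertwining two group elements is supported on the group elements that intertwine them. We compare the growth of two valuations along $p$-th powers. Arguments of this kind appear in the rigidity theorem of Chai \cite{Ch} and in the work of Ardakov, Wei and Zhang \cite{AWZ} on reflexive ideals. See also Ardakov \cite{Ar} for the centers of such skew fields.

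\begin{proposition}\label{prp:support}
Let $Q$ be a subgroup of a congruence group $P$. Let $x,y \in P$ be elements that normalize $Q$ and satisfy $xQ=yQ$, and put
\[
T \coloneqq \{ t \in Q \mid xt=ty \}.
\]
Suppose that $a \in \D(Q)$ satisfies $xa=ay$.
\begin{enumerate}
\item If $T$ is empty, then $a=0$.
\item If $T$ is contained in an open subgroup $Q'$ of $Q$, then $a \in \D(Q')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q_{m} \coloneqq Q \cap P_{m}$. By \eqref{eq:cosets}, the element $a$ has a component in $\D(Q_{m})t$ for each coset $Q_{m}t$. Let $S_{m} \subset Q$ be the union of the cosets on which this component is nonzero. A component at level $m$ is the sum of the components at level $m+1$ that belong to the same coset. Hence $S_{m+1} \subset S_{m}$, and every coset contained in $S_{m}$ meets $S_{n}$ for all $n \geq m$. By compactness, it meets $S \coloneqq \bigcap_{m} S_{m}$. Both assertions therefore follow from the inclusion $S \subset T$; for (2), take $m$ with $Q_{m} \subset Q'$.

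Suppose that $t \in S \setminus T$, and put $z \coloneqq tyt^{-1}$. Then $z \neq x$, so there is an $m \geq 0$ with $zx^{-1} \in P_{m} \setminus P_{m+1}$. Write the component of $a$ on $Q_{m}t$ as $bt$, where $b \in \D(Q_{m})$ is nonzero. For $k \geq m$, let $x_{k}$, $y_{k}$ and $z_{k}$ be the $p^{k}$-th powers of $x$, $y$ and $z$.

The map $u \mapsto x_{k}uy_{k}^{-1}$ fixes $a$. It preserves $Q$, and it preserves each coset of $Q_{m}$ because $x_{k},y_{k} \in P_{m}$. As $x_{k}$ normalizes $Q_{m}$, it also preserves each summand $\D(Q_{m})t'$ of $\D(Q)$. Therefore it fixes $bt$. This means that $x_{k}b=bz_{k}$, or equivalently
\begin{equation}\label{eq:compare}
x_{k}bx_{k}^{-1}-b=b\,(z_{k}x_{k}^{-1}-1).
\end{equation}
By \eqref{eq:power} and \eqref{eq:valuation}, the right side has valuation exactly $\nu(b)+p^{k+m}$.

To estimate the left side, write $b=fg^{-1}$ with $f,g \in \Lambda(Q_{m})$. Let $f'$ and $g'$ be their conjugates by $x_{k}$. By \eqref{eq:commutator}, the differences $f'-f$ and $g'-g$ lie in the kernel of $\Lambda(P) \to \Fp[P/P_{k+m+1}]$. By \eqref{eq:valuation}, they have valuation at least $p^{k+m+1}$. We have $\nu(g')=\nu(g)$ and
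\[
f'g'^{-1}-fg^{-1}=(f'-f)g'^{-1}+fg'^{-1}(g-g')g^{-1}.
\]
So the left side of \eqref{eq:compare} has valuation at least $p^{k+m+1}-2\nu(g)$. We obtain
\[
p^{k+m+1}-p^{k+m} \leq \nu(b)+2\nu(g)
\]
for all $k \geq m$. This is impossible, since $b$ and $g$ do not depend on $k$.
\end{proof}

\section{Proof of main result}\label{4}

Throughout this section, $G$ is of hyperbolic type. We first treat the automorphisms in $\Aut_{\bp}(G)$, then extract $p$-th roots to reach all $p$-automorphisms, and finally pass to endomorphisms.

\subsection{Automorphisms close to the identity}\label{4.1}

\begin{proposition}\label{prp:small}
Let $\alpha \in \Aut_{\bp}(G)$ be an automorphism that is not inner, and let $\Theta$ be its outer class. Let $\varphi_{1},\dots,\varphi_{s} \in \Theta$ lie in distinct $G$-orbits, and put $H_{i} \coloneqq \Fix(\varphi_{i})$ and $X \coloneqq \bigsqcup_{i} G/H_{i}$. Then every $H_{i}$ is free of finite rank, and $H_{1}(M,I(X))=0$ for some admissible subgroup $M$ of $G$.
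\end{proposition}

\begin{proof}
By Corollary \ref{cor:roots} (2), each $H_{i}$ is free and of infinite index. Let $B_{i}$ be any finite subset of a basis of $H_{i}$, and let $E$ be as in Section \ref{2.3}.

\medskip
\noindent\textbf{Claim.} There is an admissible subgroup $M$ such that the elements $1 \otimes (b-1)e_{i}$, for $1 \leq i \leq s$ and $b \in B_{i}$, are linearly independent in $\D(G/M) \otimes_{\Lambda(G)} E$.
\medskip

By \eqref{eq:E}, the claim implies $\sum_{i} |B_{i}| \leq d(G)+s-1$. Hence each $H_{i}$ has finite rank. We may then take each $B_{i}$ to be a whole basis, and \eqref{eq:kernel} gives $H_{1}(M,I(X))=0$. It remains to prove the claim.

\medskip
\noindent\emph{Step 1. Choice of $M$.} By \eqref{eq:limit}, we can choose an open subgroup $U_{i} \supset H_{i}$ such that $B_{i}$ is linearly independent in $U_{i}/\Fr(U_{i})$. Since $H_{i}$ has infinite index, we may also arrange that $d(U_{i})>|B_{i}|$.

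Let $\Gamma=G \rtimes \langle \gamma \rangle$ be as in Corollary \ref{cor:congruence}. Write $\varphi_{i}=\inn(g_{i})\alpha$ with $g_{i} \in G$, and put $\gamma_{i} \coloneqq g_{i}\gamma$. An element $t \in G$ satisfies $\gamma_{i}t=t\gamma_{j}$ if and only if $i=j$ and $t \in H_{i}$. So the compact set
\[
\{ \gamma_{i}t\gamma_{j}^{-1}t^{-1} \mid t \in G, \text{ and } i \neq j \text{ or } t \notin U_{i} \} \cup \bigcup_{i} \bigl(G \setminus \Fr(U_{i})\bigr)
\]
does not contain $1$. Choose a homomorphism $\rho$ from $\Gamma$ to a congruence group $P$ whose kernel misses this set. Put $M \coloneqq G \cap \Ker(\rho)$, $Q \coloneqq \rho(G)$ and $\D \coloneqq \D(Q)$. Then:
\begin{enumerate}
\item[(a)] $M \subset \Fr(U_{i})$ for every $i$. In particular, $M$ is admissible.
\item[(b)] If $t \in Q$ satisfies $\rho(\gamma_{i})t=t\rho(\gamma_{j})$, then $i=j$ and $t \in \rho(U_{i})$.
\end{enumerate}

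\medskip
\noindent\emph{Step 2. A relation with invariant coefficients.} Let $\sigma$ be the automorphism of $\D$ given by conjugation by $\rho(\gamma)$. Let $R \coloneqq \D[\tau,\tau^{-1}]$ be the skew Laurent polynomial ring with $\tau a=\sigma(a)\tau$. Put
\[
\tau_{i} \coloneqq \rho(g_{i})\tau \quad \text{and} \quad L_{i} \coloneqq R/R(\tau_{i}-1).
\]
The module $L_{i}$ is one-dimensional over $\D$, spanned by the class $\varepsilon_{i}$ of $1$. In particular, it is a simple $R$-module. For $a \in \D$, we have
\[
\tau_{i}\,a\varepsilon_{j}=\rho(\gamma_{i})\,a\,\rho(\gamma_{j})^{-1}\varepsilon_{j}.
\]
So the $R$-linear maps $L_{i} \to L_{j}$ are the maps $\varepsilon_{i} \mapsto a\varepsilon_{j}$ with $\rho(\gamma_{i})a=a\rho(\gamma_{j})$. By (b) and Proposition \ref{prp:support}, such an $a$ is zero if $i \neq j$, and lies in $\D(\rho(U_{i}))$ if $i=j$.

We identify $\Lambda(G)e_{i}$ with $\Fp[[\Gamma/\langle \gamma_{i} \rangle]]$, the generator $e_{i}$ being the trivial coset. This extends the action of $G$ on $E$ to an action of $\Gamma$. The rule $\tau(a \otimes v) \coloneqq \sigma(a) \otimes \gamma v$ then makes $\D \otimes_{\Lambda(G)} E$ an $R$-module. For $b \in B_{i}$, the element $1 \otimes (b-1)e_{i}$ is fixed by $\tau_{i}$, because $\gamma_{i}$ commutes with $b$ and fixes $e_{i}$. These elements therefore define an $R$-linear map
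\[
\bigoplus_{j=1}^{s} L_{j}^{\oplus B_{j}} \to \D \otimes_{\Lambda(G)} E.
\]
The claim asserts that this map is injective. Suppose that it is not. Its source is semisimple, so its kernel contains the image of a nonzero map from some $L_{i}$. By the description of the maps $L_{i} \to L_{j}$ and by \eqref{eq:E}, we obtain a relation
\begin{equation}\label{eq:relation}
\sum_{b \in B_{i}} a_{b} \otimes (b-1)=0 \quad \text{in } \D \otimes_{\Lambda(G)} I(G),
\end{equation}
where the $a_{b}$ lie in $\D' \coloneqq \D(\rho(U_{i}))$ and are not all zero.

\medskip
\noindent\emph{Step 3. Descent to $U_{i}$.} Since $M \subset U_{i}$, formula \eqref{eq:cosets} gives $\D=\D' \otimes_{\Lambda(U_{i})} \Lambda(G)$. Hence
\[
\D \otimes_{\Lambda(G)} I(G)=\D' \otimes_{\Lambda(U_{i})} I(G).
\]
As a $\Lambda(U_{i})$-module, $I(G)$ is the direct sum of $I(U_{i})$ and the modules $\Lambda(U_{i})(t-1)$, where $t$ runs over representatives of the nontrivial cosets $U_{i}t$. So \eqref{eq:relation} already holds in $\D' \otimes_{\Lambda(U_{i})} I(U_{i})$. By (a) and the choice of $U_{i}$, this contradicts Lemma \ref{lmm:independent}.
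\end{proof}

\subsection{Extraction of roots and end of proof}\label{4.2}

We use the following structure theorem.

\begin{theorem}[Scheiderer \cite{Sc2}]\label{thm:Sch}
A finitely generated pro-$p$ group with a free subgroup of index $p$ is a free pro-$p$ product $F_{0} \amalg (C_{1} \times F_{1}) \amalg \dots \amalg (C_{s} \times F_{s})$, where the $C_{i}$ have order $p$ and the $F_{i}$ are free of finite rank.
\end{theorem}

\begin{lemma}\label{lmm:torsion}
Let $F$ be a free group of finite rank, and let $\Pi=F \rtimes \langle c \rangle$ with $c$ of order $p$. Let $X$ be the set of elements of order $p$ in the coset $Fc$, with $F$ acting by conjugation. Then $\sum_{x \in L \backslash X} \rd(L_{x}) \leq \rd(L)$ for every finitely generated subgroup $L$ of $F$.
\end{lemma}

\begin{proof}
Decompose $\Pi$ as in Theorem \ref{thm:Sch}, and put $A_{i} \coloneqq C_{i} \times F_{i}$ for $1 \leq i \leq s$. In a free pro-$p$ product, every torsion element is conjugate into a factor, and the centralizer of a nontrivial element of a factor lies in that factor \cite{HR1}. Each $C_{i}$ meets $Fc$ in exactly one element, and these elements have distinct images in $\Pi^{\mathrm{ab}}$. Thus $X=\bigsqcup_{i} \Pi/A_{i}$. By Shapiro's lemma, there is an exact sequence
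\[
\bigoplus_{i} H_{2}(A_{i},\Fp) \to H_{2}(\Pi,\Fp) \to H_{1}(\Pi,I(X)) \to \bigoplus_{i} H_{1}(A_{i},\Fp) \to H_{1}(\Pi,\Fp).
\]
The first map is surjective and the last is injective, by the free product decomposition. Hence $I(X)$ is free over $\Lambda(\Pi)$, and $H_{1}(F,I(X))=0$. The set $X$ consists of finitely many $F$-orbits, and $F$ is an admissible subgroup of itself. So Proposition \ref{prp:criterion} gives the inequality for $L \neq 1$, and the case $L=1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with three cases in which \eqref{eq:main} is now immediate.
\begin{enumerate}
\item[(i)] Suppose that $G$ is Demushkin and $\Theta \neq 1$ has finite order. Let $\varphi \in \Theta$, and write $\varphi^{p^{k}}=\inn(g)$. If $g \neq 1$, then $\Fix(\varphi)$ centralizes $g$ and is procyclic. If $g=1$, then a power of $\varphi$ has order $p$, and $\Fix(\varphi)$ is procyclic by Proposition \ref{prp:app}. So the left side of \eqref{eq:main} is zero.
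\item[(ii)] Suppose that $G$ is free and $\Theta=1$. The identity contributes $-\chi(K)$ to the sum. The other inner automorphisms contribute nothing, by Corollary \ref{cor:roots} (3).
\item[(iii)] Suppose that $\Theta \neq 1$ is contained in $\Aut_{\bp}(G)$. Any finite set of $K$-orbits in $\Theta$ lies in finitely many $G$-orbits. So \eqref{eq:main} follows from Propositions \ref{prp:small} and \ref{prp:criterion}.
\end{enumerate}

By (i), we may assume that $G$ is free or that $\Theta$ has infinite order. Then some power $\Theta^{p^{k}}$ falls under (ii) or (iii). By descending induction, it suffices to deduce \eqref{eq:main} for $\Theta$ from \eqref{eq:main} for $\Theta^{p}$.

The map $\Theta \to \Theta^{p}$ given by $\varphi \mapsto \varphi^{p}$ is $G$-equivariant. Let $\psi$ be in its image, and let $X_{\psi}$ be the fiber over $\psi$. Put $F \coloneqq \Fix(\psi)$ and $L \coloneqq K \cap F$. The group $F$ is free, since $G$ is free or $\psi \neq \mathrm{id}$. Both $F$ and $L$ are finitely generated, by \eqref{eq:main} for $\Theta^{p}$. The $K$-orbits in $\Theta$ over the orbit of $\psi$ correspond to the $L$-orbits in $X_{\psi}$, and $K \cap \Fix(\varphi)=L_{\varphi}$ for $\varphi \in X_{\psi}$. So it is enough to show that
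\begin{equation}\label{eq:fiber}
\sum_{\varphi \in L \backslash X_{\psi}} \rd(L_{\varphi}) \leq \rd(L),
\end{equation}
and then to sum over $\psi \in K \backslash \Theta^{p}$.

Fix $\varphi_{0} \in X_{\psi}$. It commutes with $\psi$, so it preserves $F$, and its $p$-th power is trivial on $F$. Form $\Pi=F \rtimes \langle c \rangle$, where $c$ has order $p$ and acts by $\varphi_{0}$. For $g \in G$, the automorphism $\inn(g)\varphi_{0}$ lies in $X_{\psi}$ if and only if
\[
g\,\varphi_{0}(g) \cdots \varphi_{0}^{p-1}(g)=1.
\]
In that case both $\inn(g)\varphi_{0}$ and $\varphi_{0}$ commute with $\psi$, so $g \in F$. For $g \in F$, the displayed condition says that $(gc)^{p}=1$. Thus $\inn(g)\varphi_{0} \mapsto gc$ is an $F$-equivariant bijection from $X_{\psi}$ onto the set of elements of order $p$ in $Fc$. Now \eqref{eq:fiber} follows from Lemma \ref{lmm:torsion}.
\end{proof}

\begin{corollary}\label{cor:inert}
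The fixed subgroup of a $p$-automorphism $\varphi$ of $G$ is inert. If $G$ is Demushkin and $\varphi \neq \mathrm{id}$, then it is free of rank at most $d(G)-1$.
\end{corollary}

\begin{proof}
If $\varphi$ is inner, then $\Fix(\varphi)$ is $G$ or is procyclic, and there is nothing to prove. Otherwise \eqref{eq:main} gives $d(K \cap \Fix(\varphi)) \leq 1-\chi(K) \leq d(K)$ for every finitely generated $K \neq 1$. For the last assertion, take $K=G$ and use Corollary \ref{cor:roots} (2).
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\subsection{Sets of endomorphisms}\label{4.3}

We use two formal properties of inertia. First, if $J$ is inert in $G$, then a subgroup of $J$ is inert in $J$ if and only if it is inert in $G$. Second, any intersection of inert subgroups is inert. This is clear for finite intersections, and the general case follows from \eqref{eq:limit}. Note also that an inert subgroup of $G$ is finitely generated, so it is procyclic or of hyperbolic type.

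The next lemma is Theorem \ref{thm:Souza}, with a short proof from the results above.

\begin{lemma}\label{lmm:retract}
Every retract $H$ of $G$ is inert.
\end{lemma}

\begin{proof}
We may assume that $H \neq G$. A minimal generating set $B$ of $H$ is linearly independent in $G/\Fr(G)$, and it does not span. Thus $|B|<d(G)$, so $H$ is not open and is free on $B$. Corollary \ref{cor:congruence} with $\alpha=\mathrm{id}$ provides an admissible subgroup $M \subset \Fr(G)$. By Lemma \ref{lmm:independent} and \eqref{eq:kernel}, we have $H_{1}(M,I(G/H))=0$. Now apply Proposition \ref{prp:criterion}.
\end{proof}

\begin{lemma}\label{lmm:coprime}
Let $\Delta \neq 1$ be a finite subgroup of $\Aut(G)$ of order prime to $p$. Then $G^{\Delta}$ is not finitely generated.
\end{lemma}

\begin{proof}
For free $G$, this is a theorem of Semmen \cite{Sem}, which extends that of Herfort and Ribes \cite{HR2}. Let $G$ be Demushkin, and suppose that $H \coloneqq G^{\Delta}$ is finitely generated. Since $H$ has infinite index, there is a $\Delta$-invariant open subgroup $U \supset H$ with $d(U)>d(H)+2|\Delta|$. Choose $g \in U \setminus H$, and choose $g' \in U$ that does not commute with $g$. Let $F$ be the subgroup generated by $H$ and the $\Delta$-orbits of $g$ and $g'$.

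Since $d(F)<d(U)$, the subgroup $F$ is not open in $U$. It is therefore a nonabelian free group of finite rank. The group $\Delta$ acts nontrivially on $F$, and $F^{\Delta}=H$. This contradicts the free case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\varphi \in S$. Since $\End(G)$ is a profinite monoid, the sequence $\varphi^{n!}$ converges to an idempotent. Its image $G_{\varphi}$ is a retract of $G$ that contains $\Fix(\varphi)$, and $\varphi$ restricts to an automorphism of $G_{\varphi}$. By Lemma \ref{lmm:retract}, the subgroup $G_{\varphi}$ is inert.

(1) The map $G_{\varphi}/\Fr(G_{\varphi}) \to G/\Fr(G)$ is injective. So the hypothesis on the eigenvalues implies that $\varphi$ is a $p$-automorphism of $G_{\varphi}$. Then $\Fix(\varphi)$ is inert in $G_{\varphi}$: this is trivial if $G_{\varphi}$ is procyclic, and is Corollary \ref{cor:inert} otherwise. Hence $\Fix(\varphi)$ is inert in $G$, and so is the intersection $\Fix(S)$.

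(2) Let $J$ be the intersection of all inert subgroups of $G$ that contain $H \coloneqq \Fix(S)$. For $\varphi \in S$, we have $J \subset G_{\varphi}$, and $J$ is the smallest inert subgroup of $G_{\varphi}$ that contains $H$. Since $\varphi$ is an automorphism of $G_{\varphi}$ fixing $H$, it maps $J$ isomorphically onto itself. Let $\Delta$ be the subgroup of $\Aut(J)$ generated by the restrictions of the elements of $S$. Then $H=J^{\Delta}$.

The fixed subgroup of a $p$-automorphism in $\Delta$ is inert and contains $H$, so it equals $J$. Thus $\Delta$ contains no nontrivial $p$-automorphism. Since $\Aut(J)$ has an open pro-$p$ subgroup, $\Delta$ is finite and its order is prime to $p$.

(3) An inert subgroup is finitely generated. Conversely, suppose that $H$ is finitely generated. If $J$ is procyclic, then so is $H$, and $H$ is inert. Otherwise $J$ is of hyperbolic type, and Lemma \ref{lmm:coprime} shows that $\Delta=1$. Hence $H=J$ is inert.
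\end{proof}

\appendix

\section{Automorphisms of order $p$}\label{app}

The fixed set of a periodic homeomorphism of a closed surface, other than the identity, consists of points and circles. We prove the pro-$p$ form of this fact that was used in Section \ref{4.2}. The method is that of \cite{Sc2}. From the main text we use only Section \ref{2.1} and Corollary \ref{cor:roots}.

\begin{proposition}\label{prp:app}
Let $G$ be a Demushkin group with $d(G) \geq 3$, and let $C \subset \Aut(G)$ be a subgroup of order $p$. Then $G^{C}$ is procyclic, possibly trivial.
\end{proposition}

We need Scheiderer's profinite version of a theorem of Brown (\cite[\S12]{Sc1}; see also \cite{Sc2}). Let $\Pi$ be a pro-$p$ group of finite virtual cohomological dimension $n$ that contains no subgroup isomorphic to $(\mathbb{Z}/p)^{2}$. Let $\mathcal{T}$ be the profinite $\Pi$-space of its subgroups of order $p$. Then, for every finite $\Lambda(\Pi)$-module $N$ and every $i>n$, the natural map
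\[
H^{i}(\Pi,N) \to H^{i}(\Pi,C(\mathcal{T},N))
\]
is an isomorphism. An orbit in $\mathcal{T}$ is the intersection of its invariant open and closed neighborhoods, and each of these gives a direct summand of $C(\mathcal{T},N)$. By Shapiro's lemma and passage to the direct limit, the restriction map
\begin{equation}\label{eq:Brown}
H^{i}(\Pi,N) \to H^{i}(N_{\Pi}(C),N)
\end{equation}
is therefore surjective for every $C \in \mathcal{T}$ and every $i>n$.

\begin{proof}[Proof of Proposition \ref{prp:app}]
Put $\Pi \coloneqq G \rtimes C$ and $H \coloneqq G^{C}$. The group $H$ is free by Corollary \ref{cor:roots} (2), and the normalizer of $C$ in $\Pi$ is $H \times C$. Since $G$ is torsion-free, the finite subgroups of $\Pi$ have order at most $p$. So \eqref{eq:Brown} is surjective for $i=3$. The cohomology groups of $\Pi$ with finite coefficients are finite. Taking $N=\Fp$, we see that $H^{3}(H \times C,\Fp)$ is finite, and hence that $H$ is finitely generated. Thus all the inverse systems below consist of finite groups.

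For an open $C$-invariant normal subgroup $U$ of $G$, let $N_{U} \coloneqq \Fp[G/U]$. Here $G$ acts by left translation and $C$ by automorphisms. By \eqref{eq:PD} and the Hochschild--Serre spectral sequence,
\[
\varprojlim_{U} H^{3}(\Pi,N_{U})=H^{3}(\Pi,\Lambda(G)) \cong H^{1}(C,\Fp) \cong \Fp.
\]
By \eqref{eq:Brown}, the space $\varprojlim_{U} H^{3}(H \times C,N_{U})$ has dimension at most one.

Let $N'_{U} \subset N_{U}$ be the span of the $C$-fixed points of $G/U$. It is a direct summand of $N_{U}$ as a module for $H \times C$. The transition maps preserve these submodules, and $\varprojlim_{U} N'_{U}=\Lambda(H)$. Hence $H^{3}(H \times C,\Lambda(H))$ also has dimension at most one. By the K\"unneth formula, this space contains a copy of $H^{1}(H,\Lambda(H))$.

Finally, if $h_{1},\dots,h_{m}$ is a basis of $H$, then $H^{1}(H,\Lambda(H))$ is the cokernel of the map $\Lambda(H) \to \Lambda(H)^{m}$ given by $a \mapsto ((h_{j}-1)a)_{j}$. This cokernel surjects onto $\Fp^{m}$. Therefore $m \leq 1$.
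\end{proof}

\end{document}
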